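# A short proof of the Reifenberg theorem for almost splitting sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zang proved that a set which is close to at most $N$ parallel $k$-planes at every point and scale is parametrized by a bi-Hölder set-valued map on a $k$-ball. We give a short proof, with absolute multiplicative constants. One supremum formula produces an approximate projection at each scale, and the parametrization consists of the fibres of the infinite composition of these projections. The proof uses no derivatives, partitions of unity or approximating manifolds.

## 1. Introduction

Fix integers $1\le k\le n$ and $N\ge1$. We identify $\mathbb R^k$ with $\mathbb R^k\times\{0\}\subset\mathbb R^n$ and write $\pi$ for the orthogonal projection onto it. Open and closed balls are denoted by $B(x,r)$ and $\bar B(x,r)$, and $B^k$ is the open unit ball of $\mathbb R^k$. We write $d_H$ for Hausdorff distance and $\operatorname{dist}(X,Y)=\inf\{|x-y|:x\in X,\ y\in Y\}$.

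Two sets are *$t$-close in a ball* if each point of either set that lies in the ball is at distance at most $t$ from the other set. A closed set $S\subset B(0,2)$ is a *$(k,\delta,N)$-Reifenberg set* if:

- **(H1)** $S$ is $2\delta$-close to $\mathbb R^k$ in $B(0,2)$;
- **(H2)** in each ball $B(x,r)\subset B(0,2)$, the set $S$ is $\delta r$-close to a union of at most $N$ parallel $k$-planes.

**Theorem.** *Let $0<\alpha<1$ and $0<\delta<\delta_0(n,N,\alpha)$, and let $S$ be a $(k,\delta,N)$-Reifenberg set. There are pairwise disjoint, nonempty compact sets $\iota(c)\subset S$, for $c\in B^k$, whose union contains $S\cap B(0,1)$, such that for $|c-d|\le1$,*
$$
(1-128\delta)\,|c-d|^{\frac1{1-\alpha}}\le \operatorname{dist}(\iota(c),\iota(d))\le d_H(\iota(c),\iota(d))\le(1+64\delta)\,|c-d|^{1-\alpha}.
$$

### Previous results

The case $N=1$ goes back to Reifenberg [8]; for later proofs see [5, 7]. His theorem has been extended to sets with holes [3] and to sets modelled on cones [2, 6].

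For general $N$ the theorem is due to Zang [10, Theorem 1.14 and §4.4], with constants $C(n,N)$ in place of $64$ and $128$. To my knowledge that is the only previous proof. It builds smooth maps $\mathbb R^n\to\mathbb R^k$ by partitions of unity and estimates their Hessians after a QR normalization. These estimates improve only at scales where $S$ resembles one plane, so the other scales must be counted. The level sets are then controlled through quantitative implicit function theorems and nearest-point projections between graphical submanifolds.

### What is new

The contribution is a proof that needs none of those steps and treats all scales alike. It also makes the multiplicative constants absolute.

The key observation is that a path in the $\delta r$-neighbourhood of $N$ parallel planes can move only $O(N\delta r)$ in the normal directions. This lets us integrate the normal projection, approximately, on a thin neighbourhood of $S$. Subtracting the result from the identity gives a map that behaves like the projection onto a single plane, however the sheets of $S$ branch or merge (Lemma 2). We then compose these maps over all scales.

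Several ingredients are borrowed:

- Taking the sets $\iota(c)$ to be fibres of a map to $\mathbb R^k$ is Zang's idea.
- Composing projections from fine to coarse scales is familiar when $N=1$; see [7].
- The supremum over chains in Lemma 2 is modelled on Rockafellar's construction of a potential [9].
- Lemma 3 is an invariant-cone argument, as in hyperbolic dynamics.
- The homotopy in Lemma 4 is adapted from the textbook proof of invariance of domain [4, §4].

Sections 2–5 prove the theorem. Section 6, which is not needed for it, recovers Zang's supplementary bound on the number of points in a fibre. Our limit map is defined only on a subset of $S$, so we do not recover the auxiliary results of [10] on level sets in the ambient space.

### Two textbook facts

**(F1)** If $P,P'$ are orthogonal projections of equal rank, then $\|P-P'\|=\|(I-P)P'\|$. Both sides are the sine of the largest principal angle.

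**(F2)** Let $D$ be a closed ball about $0$ in a $k$-dimensional Euclidean space. Let $H:D\times[0,1]\to\mathbb R^k$ be continuous, with no zero on $\partial D\times[0,1]$. If $H(\cdot,1)$ is odd, then $H(\cdot,0)$ has a zero. This is Borsuk's theorem that odd maps have odd degree, together with homotopy invariance of the degree ([1]; [4, §§3–4]).

## 2. An approximate projection at one scale

Put
$$
\eta=8\delta,\qquad \lambda=40\sqrt n\,N,\qquad \varepsilon=600\sqrt n\,N^2\eta .
$$
We assume throughout that $\varepsilon\le 1/8$. In particular $\eta\le1/4800$ and $\eta\lambda\le1/120$.

Let $E=S\cap\bar B(0,3/2)$, a compact set. For $x\in E$ and $0<r\le1/4$, choose a union $A_{x,r}$ of at most $N$ translates of a $k$-dimensional subspace $L_{x,r}$ such that
$$
S\text{ is $\eta r$-close to }A_{x,r}\text{ in }B(x,2r).
$$
This is possible by (H2). By (H1) we may, and do, take $A_{x,1/4}=L_{x,1/4}=\mathbb R^k$. Let $P_{x,r}$ be the orthogonal projection onto $L_{x,r}$, and let $Q_{x,r}=I-P_{x,r}$.

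**Lemma 1.** *Let $x,y\in E$ and $0<r\le 1/4$.*

*(a) If $u\in L_{x,r}$ and $|u|\le r$, then $\operatorname{dist}(x+u,S)\le2\eta r$.*

*(b) If $\Gamma\subset\bar B(x,r)$ is connected and all its points are within distance $t<r$ of $S$, then $\operatorname{diam}Q_{x,r}(\Gamma)\le2N(t+\eta r)$.*

*(c) If $B(y,\rho)\subset B(x,r)$, then $\|P_{x,r}-P_{y,\rho}\|\le3N\eta r/\rho$. If $|x-y|\le r/2$, then $\|P_{x,r}-P_{y,r}\|\le12N\eta$.*

*Proof.* (a) Take $a\in A_{x,r}$ with $|a-x|\le\eta r$. Then $a+u\in A_{x,r}\cap B(x,2r)$, so $a+u$ is within $\eta r$ of $S$.

(b) Every point of $\Gamma$ is within $t+\eta r$ of $A_{x,r}$. Hence the connected set $Q_{x,r}(\Gamma)$ is covered by $N$ closed balls of radius $t+\eta r$. Its projection to any line is an interval covered by $N$ intervals of length $2(t+\eta r)$.

(c) Let $u\in L_{y,\rho}$ with $|u|=\rho$. By (a), the segment $[y-u,y+u]$ stays within $2\eta r$ of $S$. By (b), $2|Q_{x,r}u|\le6N\eta r$. Now use (F1). For the second assertion, compare both projections with $P_{y,r/2}$. ∎

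**Lemma 2.** *Let $0<r\le1/4$, $s=20\eta r$ and $U=\bigcup_{x\in E}B(x,s)$. There is a map $\sigma:U\to\mathbb R^n$ such that $|\sigma(a)-a|\le3\sqrt n\,Ns$ on $U$ and, for every $x\in E$, the map $\sigma-P_{x,r}$ is $480\sqrt n\,N\eta$-Lipschitz on $B(x,s)$.*

*Proof.* A *chain* consists of points $a_0,\dots,a_m\in U$, with $m\ge0$, and centres $x_1,\dots,x_m\in E$ such that $a_{j-1},a_j\in B(x_j,s)$. Its *length* and *drift* are
$$
\ell=\sum_{j=1}^m|a_j-a_{j-1}|,\qquad \Delta=\sum_{j=1}^mQ_{x_j,r}(a_j-a_{j-1})\in\mathbb R^n .
$$
We claim that every chain satisfies
$$
|\Delta|\le3Ns+\mu\ell,\qquad\text{where }\mu=24Ns/r=480N\eta. \tag{1}
$$

Suppose first that $0<\ell\le r/4$. The polygonal path through the $a_j$ stays within $s$ of $S$. This path and all the centres lie within $r/4+2s\le r/2$ of $x_1$. By Lemma 1(c) and then Lemma 1(b),
$$
|\Delta|\le|Q_{x_1,r}(a_m-a_0)|+12N\eta\ell\le2N(s+\eta r)+3N\eta r\le3Ns .
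$$
In a general chain, each step has length at most $2s\le r/8$. Cut the chain whenever the length since the last cut is at least $r/8$. This gives at most $1+8\ell/r$ pieces, each of length at most $r/4$. Adding their drifts proves (1).

Define $v:U\to\mathbb R^n$ coordinate by coordinate:
$$
v_\nu(a)=\sup\{\Delta_\nu-\mu\ell:\ \text{chains ending at }a\},\qquad \nu=1,\dots,n .
$$
The one-point chain and (1) give $0\le v_\nu\le3Ns$. Let $a,b\in B(x,s)$ with $x\in E$. Any chain ending at $b$ can be extended to $a$ using the centre $x$, so
$$
v_\nu(a)\ge v_\nu(b)+\big(Q_{x,r}(a-b)\big)_\nu-\mu|a-b| .
$$
The same holds with $a$ and $b$ exchanged. Hence $v-Q_{x,r}$ is $\sqrt n\,\mu$-Lipschitz on $B(x,s)$. Set $\sigma(a)=a-v(a)$. ∎

## 3. Composing the projections

For $i\ge0$ and $x\in E$ put
$$
r_i=\tfrac14\lambda^{-i},\qquad t_i=2\eta r_i,\qquad V_i(x)=B(x,10t_i),\qquad U_i=\bigcup_{x\in E}V_i(x).
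$$
Note that $t_0=\eta/2$. When $x$ is understood we write $P_i=P_{x,r_i}$ and $Q_i=I-P_i$. Thus $P_0=\pi$.

For $i\ge1$, let $\sigma_i:U_i\to\mathbb R^n$ be the map of Lemma 2 with $r=r_i$, so that $s=10t_i$. It is locally Lipschitz, hence continuous. Since $10(1+3\sqrt nN)\le\lambda$,
$$
|\sigma_i(a)-a|\le t_{i-1}\ \text{ on }U_i,\qquad \sigma_i(V_i(x))\subset\bar B(x,t_{i-1}). \tag{2}
$$
Lemma 1(c) gives $\|P_i-P_{i-1}\|\le3N\eta\lambda=\varepsilon/5$. The Lipschitz constant in Lemma 2 is at most $4\varepsilon/5$. Therefore
$$
\sigma_i-P_i\ \text{ and }\ \sigma_i-P_{i-1}\ \text{ are $\varepsilon$-Lipschitz on }V_i(x). \tag{3}
$$

By (2), we can define continuous maps $\Phi_i:U_i\to\mathbb R^k$ by
$$
\Phi_0=\pi,\qquad \Phi_i=\pi\circ\sigma_1\circ\dots\circ\sigma_i .
$$
Let $\Lambda=(1-4\varepsilon)^{-1}$, so that $1+\varepsilon\le\Lambda\le2$.

**Lemma 3.** *Let $x\in E$, $a,b\in V_i(x)$ and $w=a-b$. Then $|\Phi_i(a)-\Phi_i(b)|\le\Lambda^i|w|$. If $|w|\le2|P_iw|$, then also*
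$$
|\Phi_i(a)-\Phi_i(b)|\ge\Lambda^{-i}|P_iw| .
$$

*Proof.* We use induction on $i$, the case $i=0$ being immediate. The points $\sigma_i(a),\sigma_i(b)$ lie in $V_{i-1}(x)$. By (3), their difference $w'$ satisfies $|w'|\le(1+\varepsilon)|w|$. This gives the upper bound.

If $|w|\le2|P_iw|$, then (3) gives
$$
|w'|\ge(1-2\varepsilon)|P_iw|,\qquad |Q_{i-1}w'|\le2\varepsilon|P_iw| .
$$
Hence $|P_{i-1}w'|\ge(1-4\varepsilon)|P_iw|\ge|Q_{i-1}w'|$. In particular $|w'|\le2|P_{i-1}w'|$, and the inductive hypothesis gives the lower bound. ∎

For $x\in E$ consider the compact sets
$$
K_i(x)=\Phi_i\big(\bar B(x,t_i)\big)\subset\mathbb R^k .
$$
They decrease with $i$ by (2). By Lemma 3, $\operatorname{diam}K_i(x)\le2\Lambda^it_i\to0$. **Define $\Phi(x)$ to be their unique common point.**

Since $\Phi(x)\in K_0(x)$, and $|\pi(x)-x|\le\eta/4$ by (H1),
$$
|\Phi(x)-x|\le\eta . \tag{4}
$$
If $x,y\in E$ and $|x-y|\le t_i$, then $K_i(x)$ and $K_i(y)$ both contain $\Phi_i(x)$. Thus
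$$
|x-y|\le t_i\quad\Longrightarrow\quad|\Phi(x)-\Phi(y)|\le4\Lambda^it_i . \tag{5}
$$
In particular $\Phi:E\to\mathbb R^k$ is continuous.

## 4. Solving $\Phi(y)=c$

**Lemma 4.** *Let $x\in S$ with $|x|\le4/3$, let $i\ge0$, and let $c\in\mathbb R^k$ satisfy $\operatorname{dist}(c,K_i(x))\le\Lambda^{-i}t_i$. Then $\Phi(y)=c$ for some $y\in E$ with $|y-x|\le10t_i$.*

*Proof.* We first prove the following, with the assumption $|x|\le4/3$ weakened to $|x|+9t_i\le3/2$:
$$
\text{there is }x'\in E\text{ with }|x'-x|\le9t_i\text{ and }c\in K_{i+1}(x'). \tag{6}
$$

Choose $z\in\bar B(x,t_i)$ with $|\Phi_i(z)-c|\le\Lambda^{-i}t_i$. Let
$$
D=\{u\in L_{x,r_{i+1}}:|u|\le8t_i\}.
$$
We have $8t_i=16\eta\lambda r_{i+1}\le r_{i+1}$. So for each $u\in D$, Lemma 1(a) gives a point $x_u\in S$ within $t_{i+1}$ of $x+u$. Then $|x_u-x|\le9t_i$, so $x_u\in E$ and $x+u\in U_{i+1}$. It suffices to find $u\in D$ with $\Phi_{i+1}(x+u)=c$, for then $x'=x_u$ satisfies (6).

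For $(u,\tau)\in D\times[0,1]$ put
$$
a=(1-\tau)\,\sigma_{i+1}(x+u)+\tau(x+u),\qquad b=(1-\tau)z+\tau(x-u).
$$
By (2) and the choice of $z$, the point $a$ is within $t_i$ of $x+u$, and $b$ is within $t_i$ of $x-\tau u$. So $a,b\in V_i(x)$, and we can define the continuous map
$$
H(u,\tau)=\Phi_i(a)-\Phi_i(b)+(1-\tau)\big(\Phi_i(z)-c\big).
$$
Here $H(u,0)=\Phi_{i+1}(x+u)-c$, while $H(u,1)=\Phi_i(x+u)-\Phi_i(x-u)$ is odd.

Let $u\in\partial D$, and put $w=a-b$ and $\xi=(1+\tau)u$. Then $|\xi|\ge8t_i$ and $|w-\xi|\le2t_i\le|\xi|/4$. Also $|P_i\xi|\ge\frac78|\xi|$, because $P_{i+1}\xi=\xi$ and $\|P_{i+1}-P_i\|\le1/8$. Hence
$$
|w|\le\tfrac54|\xi|,\qquad |P_iw|\ge\tfrac58|\xi|\ge5t_i .
$$
Lemma 3 gives $|\Phi_i(a)-\Phi_i(b)|\ge5\Lambda^{-i}t_i>|\Phi_i(z)-c|$, so $H(u,\tau)\ne0$. By (F2), $H(\cdot,0)$ has a zero. This proves (6).

Now iterate (6), starting from $x_i=x$. We obtain points $x_j\in E$ with $|x_{j+1}-x_j|\le9t_j$, and $c\in K_j(x_j)$ for $j>i$. The condition $|x_j|+9t_j\le3/2$ holds at every step, because $\sum_{j\ge i}9t_j\le10t_i<1/6$. The $x_j$ converge to some $y\in E$ with $|y-x|\le10t_i$. Finally, $|\Phi(x_j)-c|\le\operatorname{diam}K_j(x_j)\to0$, so $\Phi(y)=c$. ∎

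## 5. Proof of the theorem

The conclusion becomes stronger as $\alpha$ decreases, so we may assume $\alpha\le1/2$. Put $\beta=\alpha/2$, and take $\delta$ so small that $\Lambda\le\lambda^\beta$. Then $\Lambda^i\le t_i^{-\beta}$ for all $i$.

**The fibres.** For $c\in\mathbb R^k$ with $|c|\le5/4$, let $F_c=\Phi^{-1}(c)$. These sets are compact and pairwise disjoint. By (4), $F_c\subset\bar B(c,\eta)\subset B(0,4/3)$.

They are also nonempty. Indeed, (H1) gives $x\in S$ with $|x-c|\le t_0$. Then $c=\pi(c)\in K_0(x)$, and Lemma 4 applies.

**Hölder bounds.** For $c\ne d$, write $h=|c-d|$ and $g=\operatorname{dist}(F_c,F_d)$. Both lie in $(0,3]$. We claim that
$$
h\le10\lambda\,g^{1-\beta},\qquad d_H(F_c,F_d)\le10\lambda\,h^{1-\beta}. \tag{7}
$$

For the first inequality, if $g>t_0$ then $h\le g+2\eta\le5g\le15g^{1-\beta}$. Otherwise $t_{i+1}<g\le t_i$ for some $i$, and (5) gives $h\le4t_i^{1-\beta}\le4\lambda g^{1-\beta}$.

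For the second, if $h>t_0$ then $d_H(F_c,F_d)\le h+2\eta\le15h^{1-\beta}$. Otherwise $\Lambda^{-i-1}t_{i+1}<h\le\Lambda^{-i}t_i$ for some $i$, and so $t_{i+1}^{1+\beta}<h<1$. Lemma 4 applies to each point of $F_c$ with target $d$, and to each point of $F_d$ with target $c$. It gives
$$
d_H(F_c,F_d)\le10t_i=10\lambda t_{i+1}\le10\lambda h^{1/(1+\beta)}\le10\lambda h^{1-\beta}.
$$

**The parametrization.** For $c\in B^k$ define
$$
\iota(c)=F_{(1+\eta)c}\subset\bar B(c,2\eta).
$$
By (4), these sets cover $S\cap B(0,1)$. It remains to sharpen the constants in (7). Let $(p,q)$ be either of the pairs
$$
\big(d_H(\iota(c),\iota(d)),\ |c-d|\big),\qquad\big(|c-d|,\ \operatorname{dist}(\iota(c),\iota(d))\big).
$$
In both cases, (7) and the inclusion $\iota(c)\subset\bar B(c,2\eta)$ give
$$
p\le\min\{20\lambda\,q^{1-\beta},\ q+4\eta\}.
$$
Put $q_0=(20\lambda)^{-1/\beta}$, and take $\delta$ so small that $4\eta\le(2^\alpha-1)q_0$.

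- If $q\le q_0$, then $p\le20\lambda q^{\beta}q^{1-\alpha}\le q^{1-\alpha}$.
- If $q_0\le q\le1/2$, then $p\le q+4\eta\le2^\alpha q\le q^{1-\alpha}$.
- If $1/2\le q\le1$, then $p\le q+4\eta\le(1+8\eta)q^{1-\alpha}$.

Thus $p\le(1+64\delta)q^{1-\alpha}$ whenever $q\le1$. For the first pair, this is the upper bound in the theorem. For the second pair, it gives the lower bound, because
$$
(1+64\delta)^{-1/(1-\alpha)}\ge(1+64\delta)^{-2}\ge1-128\delta .
$$
If $q>1$ in the second pair, the lower bound is trivial, since $|c-d|\le1$. The theorem is proved. ∎

## 6. A supplement: finite fibres

Call a radius $\rho=2^{-m}$, $m\ge1$, *bad at $x$* if $S$ is not $\delta\rho$-close to any single $k$-plane in $B(x,\rho)$. The following recovers [10, Remark 1.17] for our map $\iota$. When $N=1$ there are no bad radii at points of $E$, so $\iota$ is single-valued and we obtain Reifenberg's theorem.

**Proposition.** *In the setting of the theorem, with $\delta$ small enough, suppose that each $x\in E$ has at most $N'$ bad radii. Then each $\iota(c)$ has at most $C(n)^{N'}$ points.*

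*Proof.* Let $x\neq y$ lie in $\iota(c)$, and put $h=|x-y|$. By (4), $h\le2\eta$. We claim that the dyadic radius $\rho\in(2h,4h]$ is bad at $x$.

Suppose it is not. Then the segment $[x,y]$ stays within $2\delta\rho\le\eta h$ of $S$. Choose $j\ge1$ with $8t_j\le h<8t_{j-1}$, so that $16\eta r_j\le h\le r_j/4$. Below, $o(1)$ denotes a quantity tending to $0$ with $\delta$, uniformly for fixed $n$ and $N$.

Lemma 1(b) gives $|Q_{x,h}(x-y)|\le4N\eta h$. Applying Lemma 1(c) repeatedly, to radii with ratio at most $2$, gives $\|P_{x,h}-P_j\|\le6N\eta\log_2(1/\eta)$. Hence $|P_j(x-y)|\ge(1-o(1))h$.

By the definition of $\Phi$, there are $a\in\bar B(x,t_j)$ and $b\in\bar B(y,t_j)$ with
$$
\Phi_j(a)=\Phi(x)=\Phi(y)=\Phi_j(b).
$$
Since $2t_j\le h/4$, we have $|P_j(a-b)|\ge(\frac34-o(1))h$. The segment $[a,b]$ stays within $2t_j$ of $S$, so it is covered by balls $V_j(x')$ with $x'\in E$ and $|x'-x|\le r_j/2$. On each such ball, $\sigma_j-P_j$ is $(\varepsilon+12N\eta)$-Lipschitz, by (3) and Lemma 1(c). So $w'=\sigma_j(a)-\sigma_j(b)$ satisfies
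$$
|w'-P_j(a-b)|\le o(1)\,h .
$$
As $\|P_j-P_{j-1}\|=o(1)$, it follows that $0<|w'|\le2|P_{j-1}w'|$ for small $\delta$. By (2), both $\sigma_j(a)$ and $\sigma_j(b)$ lie in $V_{j-1}(x)$. Lemma 3 now gives $\Phi_j(a)\ne\Phi_j(b)$, a contradiction. This proves the claim.

Consequently, the distances from any one point of $\iota(c)$ to the others lie in at most $N'$ dyadic intervals $[2^{m},2^{m+1})$. A bounded set $F\subset\mathbb R^n$ with this property has at most $C(n)^{N'}$ points, by induction on $N'$. If $N'=0$, then $F$ has at most one point. Otherwise, split $F$ into $C(n)$ pieces of diameter at most $\frac15\operatorname{diam}F$. Each point of $F$ is at distance at least $\frac25\operatorname{diam}F$ from some point of $F$. The dyadic interval containing that distance does not occur within a piece, so each piece has the property with $N'-1$. ∎
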